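\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\<{\langle}
\def\>{\rangle}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\T{{\mathsf T}}
\def\D{{\mathsf D}}
\def\M{{\mathsf M}}
\def\V{{\mathsf V}}
\def\cL{{\mathcal L}}
\def\cA{{\mathcal A}}
\def\cR{{\mathcal R}}

\begin{document}

\title[Binary collision schemes for multi-species plasmas]{Convergence and exact order of binary collision schemes for multi-species Coulomb plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algorithms of Takizuka--Abe and Nanbu simulate Coulomb collisions by pairing particles at random at each time step. We prove that they converge to smooth solutions of the homogeneous multi-species Landau system, for arbitrary masses and charges and without any cutoff of the interaction. With time step $h$ and $N\ge h^{-4/3}$ particles per species, the error on a smooth observable is $\kappa h^{2/3}B+O(h+N^{-1/2})$. The coefficient $B$ is given by the linearized equation, and $\kappa$ depends only on the law of the scattering angle. The classical rules therefore have order exactly $2/3$, while a simple rule with $\kappa=0$ is first order accurate. The proof relies on an $L^p$ stability estimate for random pairings, which applies to interactions that are not square integrable in the limit.
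\end{abstract}
\maketitle
\parindent 0pt
\parskip 3pt

\section{Introduction}

Particle codes for plasmas usually treat Coulomb collisions by the Monte Carlo rules of Takizuka and Abe~\cite{TA} or Nanbu~\cite{Na}. At each time step $h$, the particles are paired at random and the relative velocity $u$ of each pair is rotated by a random angle, with variance of order $h/|u|^3$. The cost is linear in the number of particles, and momentum and energy are conserved exactly.

The accuracy of these rules has long been discussed. Bobylev and Nanbu~\cite{BN} gave a general formal derivation. Bobylev and Potapenko~\cite{BP} proved that the collision operator of a multicomponent plasma is approximated with order at least $1/2$. In numerical tests, Wang et al.~\cite{W} found smaller time step errors for Nanbu's rule, and Karpov and Potapenko~\cite{KP} observed a higher order than could be proved. The closest work to ours is the recent paper of Zhu et al.~\cite{Z}. They point out that the small step expansion of a collision is not uniform near $u=0$, so that averaging over the partners creates fractional powers of $h$ in the collision rates, and they measure the effect in simulations. We claim no priority for this mechanism, nor for the one-step exponent and constants that follow from it.

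An error in the instantaneous rates does not bound the error of the algorithm: a stability estimate for the particle system is also needed. For a single species, there has been much recent progress. Propagation of chaos for Kac's model with Coulomb interactions was proved by Feng and Wang~\cite{FW1} and Tabary~\cite{Tab}, and quantitative results are given in~\cite{FW2,Mic}. The random pairing scheme of Du, Li, Xie and Yu~\cite{DLXY} is analysed by Carrillo, Huang and Li~\cite{CHL} for Maxwellian molecules. To our knowledge, no convergence theorem was available for the algorithms of~\cite{TA,Na} with Coulomb collisions between different species.

Several species bring a specific difficulty. The correlation that a collision creates between two independent particles is described by a function $\psi(v,w)$ of their velocities. For identical particles, a cancellation makes $\psi$ of size $|v-w|^{-1}$. It is then square integrable, which is the key condition in the duality method of~\cite{BDJ,FW1}. For different species, $\psi$ is of size $|v-w|^{-2}$ and this condition fails. The same singularity is responsible for the fractional order.

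Our main result (Theorem~\ref{main}) concerns the empirical measures $\mu_t$ of the algorithm and a smooth solution $f_t$ of the multi-species Landau system. It states that
\[
\E\big|\<\mu_t-f_t,\varphi\>-\kappa\,h^{2/3}B_t(\varphi)\big|\le C\big(h+N^{-1/2}\big)
\]
for smooth $\varphi$ and $N\ge h^{-4/3}$. This is the regime in which the statistical error is at most of the order $h^{2/3}$. We also show that $B_t$ is not zero for small $t>0$, unless the initial densities satisfy a rigid relation. This determines the order of both classical algorithms.

The stability estimate compares the law of the particles with a product measure, through an exponential moment of a degenerate double sum, as in Jabin and Wang~\cite{JW}. We use $L^p$ norms with a slowly decreasing exponent in place of the relative entropy; the step that lowers the exponent is the weak triangle inequality for R\'enyi divergences~\cite{Mir}. This allows us to discard clustered configurations at an exponentially small price. We also keep the average over all pairings, which is a permanent, since fixing the pairing would create too much correlation. Related estimates on permanents are found in~\cite{McC,HN}. Finally, we test the error against the linearized flow, a standard device in Kac's program~\cite{MM}, and split each increment into its conditional mean and a martingale part.

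Section~\ref{Sec_stab} contains the stability estimate for general random pairings. Section~\ref{Sec_Landau} applies it to the Landau system and ends with examples. Two probabilistic lemmas and the required facts on parabolic equations are proved in the appendix.

\section{Stability of random pairings}\label{Sec_stab}

In this section we fix $\varepsilon>0$ and $C_0\ge1$. The positive constants $c,C,h_0$ depend only on these two numbers and may change from line to line. The time step is $h\in(0,h_0]$, and $N\ge h^{-4/3}$ is an even integer. We set
\[
r=h^{1/3},\qquad \Lambda=Nh^{4/3}+h^{-2/5},
\]
and we note that
\begin{equation}\label{scales}
Nh^{5/6}\ge N^{3/8},\qquad \Lambda\le 2h^{1/10}\,Nh^{5/6}.
\end{equation}
We are also given a $1$-Lipschitz weight $\ell:\R^3\to[1,R]$, with $R^2\le C_0\log(1/h)$. We write $u=v-w$, and we identify a density with the measure it defines.

\begin{definition}
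Let $\T$ be a Markov kernel on $\R^3\times\R^3$. Consider two disjoint groups of $n\in\{N/2,N\}$ particles, with velocities $(v_i)$ and $(w_i)$ and empirical measures $\nu_1$ and $\nu_2$. A sweep draws a uniform permutation $\sigma$ of $\{1,\dots,n\}$ and moves the pairs $(v_i,w_{\sigma(i)})$ independently according to $\T$. The other particles do not move.
\end{definition}

\subsection{The estimate for one sweep}

We use three conditions. They concern respectively a probability density $g$, a function $\psi$, and a transition $(g_1,g_2)\to(g_1',g_2')$ between probability densities.

\begin{itemize}
\item[\textbf{G}] \textbf{[Gaussian tails]} The supremum and the integral of $e^{\varepsilon\ell^2}g$ are at most $C_0$.
\item[\textbf{K}] \textbf{[Kernel]} $|\psi(v,w)|\le C_0\big(\ell(v)^2+\ell(w)^2\big)\big(1+(|u|+r)^{-2}\big)$.
\item[\textbf{S}] \textbf{[One-step consistency]} The image of $g_1\otimes g_2$ by $\T$ is $(1+h\psi)\,g_1'\otimes g_2'$, where $g_1',g_2'$ satisfy \textbf{G} and $\psi$ satisfies \textbf{K}. Moreover, $e_1=\int\psi(\cdot,w)g_2'(w)dw$ and $e_2=\int\psi(v,\cdot)g_1'(v)dv$ satisfy
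\[
|e_i|\le C_0,\qquad \int e_i^2g_i'\le C_0h^{4/3},\qquad i=1,2.
\]
\end{itemize}

Conservation of mass in \textbf{S} gives $\iint\psi\,g_1'\otimes g_2'=\int e_ig_i'=0$. Since $\ell(w)\le2\ell(v)$ when $|u|\le1$, condition \textbf{K} implies
\begin{equation}\label{K2}
|\psi(v,w)|\le C\Big(\frac{\ell(v)^2\mathbf 1_{|u|\le1}}{(|u|+r)^2}+\ell(v)^2+\ell(w)^2\Big)\le CR^2r^{-2}.
\end{equation}

The next two lemmas are proved in Appendices~\ref{App_per} and~\ref{App_exp}.

\begin{lemma}\label{lem_per}
Let $(k_{ij})$ be an $n\times n$ matrix with positive entries, and let $\bar k$ be the mean of its entries. If $\max k_{ij}\le(1+\delta)\min k_{ij}$ with $\delta\le1/10$, then
\[
\frac1{n!}\sum_\sigma\prod_{i=1}^nk_{i\sigma(i)}\le\bar k^{\,n}\exp\big(2\delta^2(1+\log n)\big).
\]
\end{lemma}

\begin{lemma}\label{lem_exp}
Let $g_1,g_2$ satisfy {\bf G} and let $\psi$ satisfy {\bf K}. Suppose that the velocities $v_i\sim g_1$ and $w_i\sim g_2$ are all independent, and set
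\[
U=\iint\psi\,d(\nu_1-g_1)\,d(\nu_2-g_2).
\]
There is an event $\Omega$, determined by the velocities, such that
\[
\P(\Omega^c)\le e^{-cNh^{5/6}},\qquad \E\big[\mathbf 1_\Omega e^{cn|U|}\big]\le e^{C/r}.
\]
\end{lemma}

\begin{definition}
Let $\alpha\in(0,1/2]$ and $1/p=1-\alpha$. A probability measure $F$ is $(\alpha,A,\delta)$-dominated by a probability measure $G$ if $F=\rho G+F^\sharp$, where $\rho\ge0$, $\|\rho\|_{L^p(G)}\le e^A$, and $F^\sharp$ is a nonnegative measure of mass at most $\delta$.
\end{definition}

This property is stable under mixtures of $F$. By H\"older's inequality, it implies for every event $E$ that
\begin{equation}\label{dom}
F(E)\le e^AG(E)^\alpha+\delta.
\end{equation}

\begin{lemma}\label{lem_sweep}
Assume {\bf S}. Let $G=g_1^{\otimes n}\otimes g_2^{\otimes n}\otimes\Gamma$ and $G'=g_1'^{\otimes n}\otimes g_2'^{\otimes n}\otimes\Gamma$, where $\Gamma$ is a law for the other particles. If $F$ is $(\alpha,A,\delta)$-dominated by $G$, then its image by the sweep is $(\alpha',A',\delta')$-dominated by $G'$, with
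\[
\alpha'=(1-Ch)\alpha,\qquad A'=A+Ch\Lambda,\qquad \delta'=\delta+e^{A-c\alpha Nh^{5/6}}.
\]
\end{lemma}

\textbf{Proof. Step 1 [image of the product measure]} The image of $G$ is $PG'$, where
\[
P=\frac1{n!}\sum_\sigma\prod_{i=1}^n\big(1+h\psi(v_i,w_{\sigma(i)})\big).
\]
By~\eqref{K2}, $|h\psi|\le CrR^2$, so Lemma~\ref{lem_per} applies with $\delta=CrR^2$. We have $r^2R^4(1+\log n)\le Ch\Lambda$. Indeed, the left side is at most $Ch\cdot h^{-2/5}$ if $N\le h^{-2}$, and at most $Ch\cdot Nh^{4/3}$ otherwise. Therefore
\[
\log P\le hn\iint\psi\,d\nu_1d\nu_2+Ch\Lambda=h\Big(nU+\sum_ie_1(v_i)+\sum_ie_2(w_i)\Big)+Ch\Lambda.
\]
Here $U$, and the event $\Omega$ below, are given by Lemma~\ref{lem_exp} for $(g_1',g_2',\psi)$. Let $q=c_1/h$, with $c_1$ a small constant. The functions $e_i$ are bounded and centred, so $\int e^{2c_1e_i}g_i'\le\exp(Ch^{4/3})$. The Cauchy--Schwarz inequality gives $\int_\Omega P^qdG'\le e^{C\Lambda}$, that is
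\begin{equation}\label{Pq}
\|\mathbf 1_\Omega P\|_{L^q(G')}\le e^{Ch\Lambda}.
\end{equation}
Next, \eqref{K2} and \textbf{G} give $\iint\psi^2g_1'\otimes g_2'\le C/r$. By convexity, $\int P^2dG'\le(1+Ch^2/r)^n\le\exp(CNh^{5/3})$. Using the Cauchy--Schwarz inequality again, we get
\begin{equation}\label{Pbad}
\int_{\Omega^c}P\,dG'\le e^{-cNh^{5/6}}.
\end{equation}

\textbf{Step 2 [image of $F$]} The image of $\rho G$ is $\rho'PG'$, where $\rho'$ is a conditional expectation of $\rho$. Thus $\|\rho'\|_{L^p(PG')}\le e^A$. We add $\mathbf 1_{\Omega^c}\rho'PG'$ to the image of $F^\sharp$. By H\"older's inequality and~\eqref{Pbad}, the added mass is at most $e^{A-c\alpha Nh^{5/6}}$. The remaining density is $(\rho'P^{1/p})(\mathbf 1_\Omega P)^\alpha$. With $1/p'=1/p+\alpha/q$, its norm in $L^{p'}(G')$ is at most $e^A\|\mathbf 1_\Omega P\|_{L^q(G')}^\alpha$. We conclude by~\eqref{Pq}, since $1-1/p'=\alpha(1-1/q)$. $\square$

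\subsection{Iteration}

We now consider at most $C_0$ species of $N$ particles each, and a sequence of at most $C_0/h$ sweeps, indexed by $j\ge0$. Sweep $j$ has its own kernel and involves a prescribed pair of species $(a,b)$. If $a\ne b$, the two groups are the two species. If $a=b$, they are the two halves of a fresh uniform splitting of the species. We denote by $F^j$ the law of all the velocities before sweep $j$, and by $\mu^j_a$ the empirical measure of species $a$ at that moment.

\begin{theorem}\label{thm_stab}
Let $g_a^j$ be probability densities satisfying {\bf G}, and let $G^j=\bigotimes_a(g_a^j)^{\otimes N}$. Assume that $F^0\le e^{C_0\Lambda}G^0$. Assume also that, at each sweep $j$, the transition $(g_a^j,g_b^j)\to(g_a^{j+1},g_b^{j+1})$ satisfies {\bf S} and the other densities are unchanged. Then, for every $j$, every species $a$ and every bounded measurable $\varphi$,
\begin{equation}\label{lin}
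\E\<\mu_a^j-g_a^j,\varphi\>^2\le C\|\varphi\|_\infty^2\,\Lambda/N.
\end{equation}
Moreover, for every $\psi$ satisfying {\bf K}, the groups of sweep $j$ satisfy, before they collide,
\begin{equation}\label{quad}
\E\Big|\iint\psi\,d(\nu_1-g_a^j)\,d(\nu_2-g_b^j)\Big|\le C\Lambda/N.
\end{equation}
\end{theorem}

\textbf{Proof.} We apply Lemma~\ref{lem_sweep} repeatedly, starting from $\alpha=1/2$. When $a=b$, we apply it to each splitting and take the mixture. The exponent stays above a constant $\alpha_0>0$, and $A$ stays below $C\Lambda$. By~\eqref{scales}, $F^j$ is therefore $(\alpha_0,C\Lambda,Ce^{-cN^{3/8}})$-dominated by $G^j$.

Let $X$ be a function with $0\le X\le CN^2$. Suppose that $\int_\Omega e^XdG^j\le e^{C\Lambda}$ for some event with $G^j(\Omega^c)\le e^{-cNh^{5/6}}$. By~\eqref{dom} and~\eqref{scales},
\[
F^j(X>x)\le e^{C\Lambda-\alpha_0x}+Ce^{-cN^{3/8}}.
\]
Integrating the minimum of this bound and $1$ over $[0,CN^2]$ gives $\int XdF^j\le C\Lambda$. For~\eqref{lin}, we take $X=cN\<\mu_a^j-g_a^j,\varphi\>^2/\|\varphi\|_\infty^2$ and use Hoeffding's inequality. For~\eqref{quad}, we fix the splitting, which is independent of the velocities. We take $X=cn|U|$ and use Lemma~\ref{lem_exp} and~\eqref{K2}. $\square$

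\section{Application to the multi-species Landau system}\label{Sec_Landau}

We consider $S$ species, with masses $m_a>0$ and coupling constants $\gamma_{ab}=\gamma_{ba}>0$ that account for the charges. Their velocity distributions are probability densities solving
\begin{gather}
\partial_tf_a=\sum_{b=1}^SQ_{ab}(f),\label{Landau}\\
Q_{ab}(f)(v)=\frac{\gamma_{ab}}{m_a}\operatorname{div}\int\M(v-w)\Big(\frac{f_b(w)\nabla f_a(v)}{m_a}-\frac{f_a(v)\nabla f_b(w)}{m_b}\Big)dw,\notag
\end{gather}
where $\M(u)=|u|^{-1}(I-u\otimes u/|u|^2)$. We set $\V=\operatorname{div}\M=-2u/|u|^3$, so that $\operatorname{div}\V=-8\pi\delta_0$ and
\begin{equation}\label{nondiv}
Q_{ab}(f)=\frac{\gamma_{ab}}{m_a}\Big[\frac{(\M*f_b):\nabla^2f_a}{m_a}+\Big(\frac1{m_a}-\frac1{m_b}\Big)(\V*f_b)\cdot\nabla f_a+\frac{8\pi}{m_b}f_af_b\Big].
\end{equation}
Both $\M$ and $\V$ belong to $L^1+L^\infty$.

For a pair of species $(a,b)$, we introduce
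\[
m_{ab}=\frac{m_am_b}{m_a+m_b},\qquad c_{ab}=\frac{2\gamma_{ab}}{m_{ab}^2},\qquad z=\frac{m_av+m_bw}{m_a+m_b},\qquad u=v-w.
\]
Then $dv\,dw=dz\,du$ and $\nabla_u=m_{ab}(\nabla_v/m_a-\nabla_w/m_b)$. Let $\Delta_{\mathbb S}$ be the Laplacian of the unit sphere, acting on $u/|u|$ with $z$ and $|u|$ fixed. Since $\operatorname{div}_u(\M\nabla_u)=|u|^{-3}\Delta_{\mathbb S}$, we have
\begin{equation}\label{QL}
Q_{ab}(f)(v)=\int\cL_{ab}(f_a\otimes f_b)(v,w)\,dw,\qquad \cL_{ab}=\frac{c_{ab}}{2|u|^3}\Delta_{\mathbb S}.
\end{equation}

The algorithm is specified by a measurable family of laws of angles $\theta_s\in[0,\pi]$, $s>0$. The collision kernel $\T_{ab}$ keeps $z$ and $|u|$. It turns $u$ by the angle $\theta_s$ in a uniformly chosen direction, with
\[
s=c_{ab}h/|u|^3.
\]
We start from $N$ particles per species, all independent, with laws $f_a(0)$. One time step consists of the $L=S(S+1)/2$ sweeps with kernels $\T_{ab}$, $a\le b$, in a fixed order. For $a=b$, the splitting followed by the permutation produces a uniform perfect matching.

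We denote by $\mu_t=(\mu_{a,t})_a$ the empirical measures after $t/h$ steps. For $\varphi=(\varphi_a)_a$, we write $\<\mu,\varphi\>=\sum_a\int\varphi_ad\mu_a$, and $\|\varphi\|_k$ is the $W^{k,\infty}$ norm. We also write $\<v\>=(1+|v|^2)^{1/2}$ and $(\varphi_a\oplus\varphi_b)(v,w)=\varphi_a(v)+\varphi_b(w)$.

\subsection{Assumptions and main result}

We assume that the following conditions hold for some constants $C_*,\beta>0$.

\begin{itemize}
\item[\textbf{A}] \textbf{[Angles]} Let $\chi(s)=\E\cos\theta_s-1+s$. For $0<s\le1$,
\[
|\chi(s)|\le C_*s^2,\qquad \E\exp\big(\theta_s^2/(C_*s)\big)\le C_*.
\]
\item[\textbf{R}] \textbf{[Regularity]} $f$ is a classical solution of~\eqref{Landau} on $[0,T]$. Its derivatives in $v$ up to order $8$ are continuous, and
\[
f_a\le C_*e^{-\beta|v|^2},\qquad |\nabla^kf_a|\le C_*\<v\>^kf_a,\quad k\le8.
\]
\end{itemize}

Assumption \textbf{A} is checked for the usual rules in Section~\ref{Sec_ex}. Assumption \textbf{R} holds for a large class of data, which need not be close to equilibrium. The following statement is proved in Appendix~\ref{App_pde}.

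\begin{proposition}\label{prop_data}
Let $f_a(0,v)=e^{-\beta_a|v-U_a|^2}H_a(v)$ be probability densities, with $\beta_a>0$, $U_a\in\R^3$, $H_a\in W^{9,\infty}$ and $\inf H_a>0$. Then there is a solution satisfying {\bf R} for some $T>0$. Moreover, a nonnegative classical solution with these data satisfies {\bf R} on every interval $[0,T]$ on which $\<v\>^6\nabla^kf$ is bounded for $k\le9$.
\end{proposition}

The leading error involves the constant
\begin{equation}\label{kappa}
\kappa=\int_0^\infty\chi(s)\,s^{-8/3}ds,
\end{equation}
which is finite since $|\chi(s)|\le C(s\wedge s^2)$. It also involves the form $\cR=\sum_{a<b}\cR_{ab}$, where
\begin{gather*}
\cR_{ab}(f,\varphi)=\frac{4\pi}9m_{ab}^2c_{ab}^{5/3}\int J_{ab}(f)\cdot\Big(\frac{\nabla\varphi_a}{m_a}-\frac{\nabla\varphi_b}{m_b}\Big)dv,\\
J_{ab}(f)=\frac{f_b\nabla f_a}{m_a}-\frac{f_a\nabla f_b}{m_b}.
\end{gather*}
Note that $\cR_{aa}=0$. Finally, given $t\le T$ and $\varphi\in W^{6,\infty}$, let $(\varphi_\tau)_{\tau\le t}$ solve the backward linearized equation
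\begin{equation}\label{dual}
\begin{gathered}
\partial_\tau\varphi_\tau+\cA_\tau\varphi_\tau=0,\qquad\varphi_t=\varphi,\\
(\cA_\tau\phi)_a(v)=\sum_b\int\cL_{ab}(\phi_a\oplus\phi_b)(v,w)f_b(\tau,w)\,dw.
\end{gathered}
\end{equation}
We show in Appendix~\ref{App_pde} that the solution exists and that $\|\varphi_\tau\|_6\le C\|\varphi\|_6$. We set
\[
B_t(\varphi)=\int_0^t\cR(f_\tau,\varphi_\tau)\,d\tau.
\]

\begin{theorem}\label{main}
Assume {\bf A} and {\bf R}. There is a constant $C$, depending only on $T$, $C_*$, $\beta$, the masses and the couplings, with the following properties. Let $h\in(0,1]$, let $N\ge h^{-4/3}$ be even, and let $t\le T$ be a multiple of $h$.
\begin{itemize}
\item Convergence. For every bounded measurable $\varphi$,
\begin{equation}\label{res1}
\E|\<\mu_t-f_t,\varphi\>|\le C\|\varphi\|_\infty\big(h^{2/3}+h^{-1/5}N^{-1/2}\big).
\end{equation}
\item Expansion. For every $\varphi\in W^{6,\infty}$,
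\begin{equation}\label{res2}
\E\big|\<\mu_t-f_t,\varphi\>-\kappa h^{2/3}B_t(\varphi)\big|\le C\|\varphi\|_6\big(h+N^{-1/2}\big).
\end{equation}
\item Sharpness. Suppose that the functions $f_a(0)^{1/m_a}$ are not all proportional. Then there is a compactly supported $\varphi\in W^{6,\infty}$ with $B_t(\varphi)>0$ for all small $t>0$. For such data, the order in $h$ is exactly $2/3$ if $\kappa\ne0$, and at least $1$ if $\kappa=0$.
\end{itemize}
\end{theorem}

\begin{remark}
A species may be listed several times, the copies being treated as separate species by the algorithm. This covers all rational density ratios. We do not treat the regime $N<h^{-4/3}$, and we do not address the global regularity of~\eqref{Landau}.
\end{remark}

\textbf{Sketch of the proof.} There are three steps, carried out in Sections~\ref{Step1}, \ref{Step2} and~\ref{Step3}.

\textbf{Step 1.} We estimate the defect $\D=\T_{ab}-I-h\cL_{ab}$ of one collision.

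\textbf{Step 2.} We construct densities close to $f$ that satisfy the hypotheses of Theorem~\ref{thm_stab}. This proves~\eqref{res1}.

\textbf{Step 3.} We test the error against~\eqref{dual}. The estimates of Step 2 then enter only through a quadratic term and a linear term with a small coefficient, which leads to~\eqref{res2}.

We may assume that $h$ is small, since otherwise both bounds are trivial. From now on, constants have the dependence stated in the theorem. We choose
\[
R^2=\frac4\beta\log\frac1h,\qquad\ell(v)=\<v\>\wedge R,\qquad\varepsilon=\frac\beta2,
\]
and we take $C_0$ large enough.

\subsection{Step 1: one collision}\label{Step1}

We fix $(a,b)$ and write $\T,\cL$ for $\T_{ab},\cL_{ab}$. These operators, and $\D$, act on each sphere where $z$ and $|u|$ are constant. There they are symmetric and commute with $u\mapsto-u$. In particular, the image of a density $\Phi$ by $\T$ is $\T\Phi$. Moreover, $\D1=0$, and for $\xi\in\R^3$,
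\begin{equation}\label{Dlin}
\D(\xi\cdot u)=\chi(s)\,\xi\cdot u.
\end{equation}
We have $s\wedge1\le Ch(|u|+r)^{-3}$ and $|u|\sqrt{s\wedge1}\le Cr$. Splitting at $|u|=r$, we also get
\begin{equation}\label{ints}
\int_{|u|\le1}(s\wedge s^2)|u|^kdu\le Ch^{4/3},\ Ch^{5/3},\ Ch^2\quad\text{for }k=1,2,4\text{ respectively}.
\end{equation}

\begin{lemma}\label{lem_sphere}
Fix $z$ and $u\ne0$. Suppose that $|\nabla_u^k\Phi(z,u')|\le H_ke^{CR|u'-u|}$ for $|u'|\le2|u|$ and $1\le k\le4$. Then, at the point $(z,u)$,
\[
|\T\Phi-\Phi|\le C(s\wedge1)\sum_{k=1}^2H_k|u|^k,\qquad|\D\Phi|\le C(s\wedge s^2)\sum_{k=1}^4H_k|u|^k.
\]
\end{lemma}

\textbf{Proof.} By \textbf{A}, $\theta_s/\sqrt{s\wedge1}$ is sub-Gaussian, uniformly in $s$. Since $R|u|\sqrt{s\wedge1}\le CRr\le C$, we obtain
\[
\E\big[\theta_s^ke^{CR|u|\theta_s}\big]\le C(s\wedge1)^{k/2},\qquad k\le4.
\]
We expand $\Phi$ in the angle along the great circle followed by $u$. On the arc of angle $\theta_s$, the $k$-th derivative is at most $Ce^{CR|u|\theta_s}\sum_{i=1}^kH_i|u|^i$. When we average over the direction, the first and third derivatives at the origin vanish, and the second becomes $\frac12\Delta_{\mathbb S}\Phi$.

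The expansion to order two gives the first bound. It also gives the second bound when $s\ge1$, since $h\cL=\frac s2\Delta_{\mathbb S}$. For $s\le1$, we expand to order four and use $\frac14\E\theta_s^2=\frac12\E(1-\cos\theta_s)+O(s^2)=\frac s2+O(s^2)$. $\square$

\begin{lemma}\label{lem_coll}
Let $g_a,g_b$ satisfy {\bf G} and $|\nabla^kg|\le C\ell^kg$ for $k\le4$. Let $\|\phi\|_4\le C$, and set $\Phi=g_a\otimes g_b$ and $\Psi=\phi_a\oplus\phi_b$. Then $(\T\Phi-\Phi)/(h\Phi)$ and $(\T\Psi-\Psi)/h$ satisfy {\bf K}, and
\begin{gather}
\Big|\int\D\Phi(v,w)\,dw\Big|\le Ch^{5/3}\ell(v)^4g_a(v),\label{c1}\\
\Big|\int\D\Psi(v,w)g_b(w)\,dw\Big|\le Ch^{4/3},\label{c2}\\
\iint\Phi\,\D\Psi=\kappa h^{5/3}\cR_{ab}(g,\phi)+O(h^2).\label{c3}
\end{gather}
\end{lemma}

\textbf{Proof.} Since $|\nabla\log g|\le CR$, Lemma~\ref{lem_sphere} applies to $\Phi$ with $H_k=C(\ell(v)+\ell(w))^k\Phi(v,w)$. It applies to $\Psi$ with $H_k=C$. This gives the two claims on \textbf{K} and, with~\eqref{ints}, the bound~\eqref{c2}. It also shows that the region $|u|>1$ contributes $O(h^2\ell(v)^4g_a(v))$ to~\eqref{c1} and $O(h^2)$ to~\eqref{c3}. We now assume $|u|\le1$.

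Within a bounded distance of $(v,v)$, all the derivatives of $\Phi$ of order at most $4$ are bounded by $Cg_a(v)$. Indeed, in this region $g_a\le e^{C\ell(v)}g_a(v)$, while $g_b\le Ce^{-\varepsilon\ell^2}$ absorbs $e^{C\ell(v)}$ and the powers of $\ell$.

We apply Lemma~\ref{lem_sphere} to the remainder of the first order Taylor expansion of $\Phi(z,\cdot)$ at $0$. With~\eqref{Dlin} and $|z-v|\le|u|$, this gives
\[
\D\Phi=\chi(s)\,u\cdot(\nabla_u\Phi)|_{(z,u)=(v,0)}+O\big((s\wedge s^2)|u|^2g_a(v)\big).
\]
For fixed $v$, the first term is integrable and odd in $u$. So~\eqref{c1} follows from~\eqref{ints}.

For~\eqref{c3}, we fix $z$ and expand in $u$. We write $\Phi=\sum_{k=0}^3\Phi_k$ and $\Psi=\sum_{k=0}^4\Psi_k$, where the last term of each sum is the Taylor remainder and the others are homogeneous of degree $k$. Then $|\Phi_k|\le Cg_a(z)|u|^k$, $\D\Psi_0=0$ and $|\D\Psi_k|\le C(s\wedge s^2)|u|^k$.

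By~\eqref{ints}, the products $\Phi_k\D\Psi_{k'}$ with $k+k'\ge4$ contribute $O(h^2)$. Those with $k=0$ have mean zero on each sphere. The products $\Phi_1\D\Psi_2$ and $\Phi_2\D\Psi_1$ are odd. Only $\Phi_1\D\Psi_1$ remains, and by~\eqref{Dlin} its integral is
\[
\frac13\int_{|u|\le1}\chi(s)|u|^2du\ \int\nabla_u\Phi(z,0)\cdot\nabla_u\Psi(z,0)\,dz.
\]
The change of variable from $|u|$ to $s$ shows that the first integral is $\frac{4\pi}3\kappa(c_{ab}h)^{5/3}+O(h^2)$. Finally, $\nabla_u\Phi(z,0)=m_{ab}J_{ab}(g)$ and $\nabla_u\Psi(z,0)=m_{ab}(\nabla\phi_a/m_a-\nabla\phi_b/m_b)$. $\square$

\subsection{Step 2: the reference densities}\label{Step2}

We write the right side of~\eqref{Landau} as $\sum_{k=1}^LQ^{(k)}(f)$. If the $k$-th pair is $(a,b)$, then $Q^{(k)}$ has components $Q_{ab}$ in position $a$, $Q_{ba}$ in position $b$, and zero elsewhere. For $a=b$, it has the single component $Q_{aa}$. Let $\varpi$ be the probability density proportional to $e^{-\<v\>}$, and let $I_i=[ih,(i+1)h]$. For $j=iL+k$ with $0\le k\le L$, we define
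\begin{equation}\label{def_g}
f^j=f_{ih}+\sum_{k'=1}^k\int_{I_i}Q^{(k')}(f_\tau)\,d\tau,\qquad g^j=\frac{f^j+h^2\varpi}{1+h^2}.
\end{equation}
The two definitions of $f^{(i+1)L}$ agree, and each $g_a^j$ has integral one. The term $h^2\varpi$ keeps the logarithmic derivatives bounded by powers of $R$. It is used only in the proof.

\begin{proposition}\label{prop_ref}
The densities $g^j$ satisfy the hypotheses of Theorem~\ref{thm_stab} and Lemma~\ref{lem_coll}. Moreover, with $j$ as in~\eqref{def_g}, $\tau\in I_i$ and $m\le4$,
\begin{equation}\label{g1}
|\nabla^m(g_a^j-f_a(\tau))|\le C\big(h\ell^{m+2}g_a^j+h^2\varpi\big).
\end{equation}
If sweep $j$ involves $(a,b)$, then
\begin{equation}\label{g2}
|g_a^{j+1}-g_a^j-hQ_{ab}(g^j)|\le Ch\big(h\ell^4g_a^j+h^2\varpi\big).
\end{equation}
\end{proposition}

\textbf{Proof.} Let $\bar f_a=f_a+h^2\varpi$. For $\<v\>\ge R$ and $m\le8$, we have $\<v\>^mf_a\le Ce^{-\beta R^2/2}\varpi=Ch^2\varpi$. Hence $|\nabla^mf_a|\le C\ell^m\bar f_a$ everywhere. By~\eqref{nondiv},
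\[
|\nabla^mQ_{ab}(f)|\le C\ell^{m+2}\bar f_a,\qquad m\le4.
\]
Since $hR^2$ is small, $\bar f_a(\tau)$ varies by a bounded factor on $I_i$, and $g_a^j$ is positive and comparable to it. This gives~\eqref{g1}, the bounds $|\nabla^mg_a^j|\le C\ell^mg_a^j$, and
\begin{equation}\label{g3}
|g_a^{j+1}/g_a^j-1|\le Ch\ell^2.
\end{equation}
Condition \textbf{G} holds because $e^{\varepsilon R^2}h^2=1$.

By~\eqref{g1}, $g^j-f_\tau=O(h)$ in $L^1\cap L^\infty$. Since~\eqref{nondiv} is bilinear, it follows that $|Q_{ab}(g^j)-Q_{ab}(f_\tau)|\le C(h\ell^4g_a^j+h^2\varpi)$. Integrating over $I_i$ gives~\eqref{g2}.

We now check \textbf{S}. Let $\Phi=g_a^j\otimes g_b^j$ and $1+h\psi=\T\Phi/(g_a^{j+1}\otimes g_b^{j+1})$. Then $\psi$ satisfies \textbf{K}, by Lemma~\ref{lem_coll} and~\eqref{g3}. By~\eqref{QL},
\[
he_1g_a^{j+1}=\int\T\Phi\,dw-g_a^{j+1}=g_a^j+hQ_{ab}(g^j)-g_a^{j+1}+\int\D\Phi\,dw.
\]
So~\eqref{c1} and~\eqref{g2} give $|e_1|\le C(h^{2/3}\ell^4+h^2\varpi/g_a^{j+1})$. Both terms are bounded, and therefore
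\[
\int e_1^2g_a^{j+1}\le Ch^{4/3}\int\ell^8g_a^{j+1}+Ch^2\int\varpi\le Ch^{4/3}.
\]
The same argument applies to $e_2$. Finally, $F^0\le(1+h^2)^{SN}G^0\le e^{S\Lambda}G^0$. $\square$

For $j=Lt/h$, we have $\|g^j-f_t\|_{L^1}\le Ch^2$. Thus~\eqref{res1} follows from~\eqref{lin}.

\subsection{Step 3: proof of the expansion and of its sharpness}\label{Step3}

\textbf{Expansion.} Let $\|\varphi\|_6\le1$. We split $\cA_\tau=\sum_k\cA_\tau^{(k)}$ according to the pairs, as we did for $Q$. For $j=iL+k$, we set
\[
\varphi^j=\varphi_{ih}-\sum_{k'=1}^k\int_{I_i}\cA_\tau^{(k')}\varphi_\tau\,d\tau,\qquad X_j=\<\mu^j-g^j,\varphi^j\>.
\]
Each $\cA_\tau^{(k)}$ is bounded from $W^{6,\infty}$ to $W^{4,\infty}$, by formula~\eqref{Lphi} below. So $\|\varphi^j-\varphi_\tau\|_4\le Ch$ for $\tau\in I_i$. With $\bar\jmath=Lt/h$, we have
\begin{equation}\label{ends}
X_{\bar\jmath}=\<\mu_t-f_t,\varphi\>+O(h^2),\qquad\E|X_0|\le C(N^{-1/2}+h^2).
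\end{equation}

Consider sweep $j$, which belongs to the time step $I_i$ and involves the $k$-th pair $(a,b)$. We set $\Psi=\varphi_a^{j+1}\oplus\varphi_b^{j+1}$ and $K=\T\Psi-\Psi$. We have
\[
X_{j+1}-X_j=\<\mu^{j+1}-\mu^j,\varphi^{j+1}\>+\<\mu^j-g^j,\varphi^{j+1}-\varphi^j\>-\<g^{j+1}-g^j,\varphi^{j+1}\>.
\]
Given the past and the splitting, the first term has mean $\frac nN\iint Kd\nu_1d\nu_2$. Expanding this around $g_a^j\otimes g_b^j$, we obtain
\begin{equation}\label{decomp}
X_{j+1}-X_j=\xi_j+\frac nNU_j+\<\mu^j-g^j,\zeta^j\>+d_j.
\end{equation}
Here $\xi_j$ is a martingale increment, and
\begin{align*}
U_j&=\iint K\,d(\nu_1-g_a^j)\,d(\nu_2-g_b^j),\\
\zeta_a^j&=\varphi_a^{j+1}-\varphi_a^j+\int K(\cdot,w)g_b^j(w)\,dw,\\
d_j&=\frac nN\iint K\,g_a^j\otimes g_b^j-\<g^{j+1}-g^j,\varphi^{j+1}\>.
\end{align*}
The component $\zeta_b^j$ is defined symmetrically, and the other components vanish. When $a=b$, we have used that $n/N=1/2$, that $K$ is symmetric and that $\mu_a^j=(\nu_1+\nu_2)/2$. We estimate the four terms of~\eqref{decomp}, recalling that there are $O(1/h)$ sweeps.

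\emph{The martingale.} For a deterministic array $(y_{ii'})$, Hoeffding's variance formula~\cite{Hoe} gives $\operatorname{Var}\sum_iy_{i\sigma(i)}\le\frac1{n-1}\sum_{i,i'}y_{ii'}^2$. Given $\sigma$, the collisions are independent. The mean square change of $\Psi$ in one collision is at most $C|u|^2(s\wedge1)\le Ch/(|u|+r)$. Therefore
\[
\E\xi_j^2\le\frac{Ch}N\,\E\iint\frac{d\nu_1d\nu_2}{|u|+r}\le\frac{Ch}N.
\]
The last inequality follows from~\eqref{quad} with $\psi=(|u|+r)^{-1}$, since the integrals of this kernel against $g^j$ in either variable are bounded. By orthogonality, $\E|\sum_j\xi_j|\le CN^{-1/2}$.

\emph{The quadratic term.} By Lemma~\ref{lem_coll}, $K/h$ satisfies \textbf{K}. So~\eqref{quad} gives
\[
\sum_j\E|U_j|\le C\Lambda/N\le C(h+N^{-1/2}).
\]

\emph{The linear term.} We write $K=h\cL\Psi+\D\Psi$. We have $\|\varphi^{j+1}-\varphi_\tau\|_2\le Ch$ and $g^j-f_\tau=O(h)$ in $L^1\cap L^\infty$. Hence, uniformly in $v$,
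\[
h\int\cL\Psi\,g_b^j\,dw=\int_{I_i}(\cA^{(k)}_\tau\varphi_\tau)_a\,d\tau+O(h^2)=\varphi_a^j-\varphi_a^{j+1}+O(h^2).
\]
With~\eqref{c2}, this gives $\|\zeta^j\|_\infty\le Ch^{4/3}$. By~\eqref{lin},
\[
\sum_j\E|\<\mu^j-g^j,\zeta^j\>|\le Ch^{1/3}\big(h^{2/3}+h^{-1/5}N^{-1/2}\big)\le C(h+N^{-1/2}).
\]

\emph{The deterministic term.} By~\eqref{QL} and the symmetry of $\cL$,
\[
\frac nN\iint\cL\Psi\;g_a^j\otimes g_b^j=\<Q^{(k)}(g^j),\varphi^{j+1}\>.
\]
Using~\eqref{g2} and~\eqref{c3}, and then~\eqref{g1}, we get
\[
d_j=\kappa h^{5/3}\cR_{ab}(g^j,\varphi^{j+1})+O(h^2)=\kappa h^{2/3}\int_{I_i}\cR_{ab}(f_\tau,\varphi_\tau)\,d\tau+O(h^2).
\]
Thus $\sum_jd_j=\kappa h^{2/3}B_t(\varphi)+O(h)$. Summing~\eqref{decomp} over $j$ and using~\eqref{ends} proves~\eqref{res2}.

\smallskip
\textbf{Sharpness.} By \textbf{R}, $f_a(0)$ is positive, $|\nabla\log f_a(0)|\le C\<v\>$ and $|\log f_a(0)|\le C\<v\>^2$. The choice $\varphi_a=\log f_a(0)$ gives
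\[
\cR(f_0,\varphi)=\frac{4\pi}9\sum_{a<b}m_{ab}^2c_{ab}^{5/3}\int\frac{|J_{ab}(f_0)|^2}{f_a(0)f_b(0)}\,dv.
\]
This is positive unless $m_a^{-1}\nabla\log f_a(0)$ is the same for all species, which is the excluded case. Since $J_{ab}(f_0)$ has Gaussian decay, it remains positive when $\varphi$ is multiplied by a smooth cutoff of large radius. For this test function, $B_t(\varphi)=t\,\cR(f_0,\varphi)+O(t^2)>0$ for small $t$. For such $t$, with $t/h$ an integer and $N\ge h^{-2}$, the bound~\eqref{res2} gives
\[
\E\<\mu_t-f_t,\varphi\>=\kappa h^{2/3}B_t(\varphi)+O(h).
\]
This completes the proof of Theorem~\ref{main}. $\square$

\subsection{Examples}\label{Sec_ex}

We first consider the rule of Takizuka and Abe. Here $\tan^2(\theta_s/2)=Y$, where $Y=s\xi^2/2$ and $\xi$ is a standard Gaussian variable. Thus $\theta_s^2\le4Y$ and $\chi(s)=\E[2Y^2/(1+Y)]$, so \textbf{A} holds. By scaling,
\[
\kappa=\E\big[(\xi^2/2)^{5/3}\big]\int_0^\infty\frac{2y^{-2/3}}{1+y}\,dy=4\sqrt{\pi/3}\;\Gamma(13/6)\approx4.43.
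\]

In Nanbu's rule, $1-\cos\theta_s$ has a density proportional to $e^{-Ay}$ on $[0,2]$, where $\coth A-1/A=e^{-s}$. Then $\E\cos\theta_s=e^{-s}$. For $s\le1$, we have $1/A\le Cs$ and $\E e^{A(1-\cos\theta_s)/2}\le2$, so \textbf{A} holds. We find
\[
\kappa=\int_0^\infty(e^{-s}-1+s)\,s^{-8/3}ds=\frac9{10}\Gamma(1/3)\approx2.41.
\]
The same value is obtained with a spherical Brownian motion, as in~\cite{DLXY}. Since $B_t$ does not depend on the rule, the leading error of the Takizuka--Abe rule is about $1.84$ times Nanbu's, for every solution and every observable. This is consistent with the comparison made in~\cite{W}.

For Maxwellian initial densities with temperatures $\Theta_a$ and mean velocities $U_a$, we have $m_a^{-1}\nabla\log f_a(0)=-(v-U_a)/\Theta_a$. Proposition~\ref{prop_data} applies, and the sharpness condition holds as soon as the plasma is out of equilibrium. Both classical algorithms therefore have order exactly $2/3$ in the usual tests of temperature and drift relaxation.

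Finally, any rule with $\E\cos\theta_s\ge1-s$ for all $s$ has $\kappa>0$, because $\chi(s)\ge s-2$. A first order rule must therefore scatter too much at intermediate values of $s$. A simple choice is
\[
\cos\theta_s=1-s\quad\text{if }s\le2/5,\qquad\text{isotropic scattering}\quad\text{if }s>2/5.
\]
It satisfies \textbf{A}, and $\kappa=\int_{2/5}^\infty(s-1)s^{-8/3}ds=0$. By Theorem~\ref{main}, its error on smooth observables is $O(h+N^{-1/2})$. It has the same cost per step and the same conservation laws as the classical rules.

\appendix
\section{Technical results}

\subsection{Proof of Lemma~\ref{lem_per}}\label{App_per}

Let $Z(k)$ be the left side. We prove by induction that
\[
Z(k)\le\bar k^{\,n}\prod_{m=1}^{n-1}(1+2\delta^2/m),
\]
which implies the claim. This is clear for $n=1$. Let $n\ge2$. By homogeneity, we may assume that $\bar k=1$. Then $x=k-1$ satisfies $|x_{ij}|\le\delta$.

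Let $(I,J)$ be a uniform pair of indices. Expanding the permanent along a uniform row gives $Z(k)=\E[k_{IJ}Z(k^{IJ})]$, where $k^{IJ}$ is the matrix without row $I$ and column $J$. This matrix satisfies the hypothesis with the same $\delta$.

Write $x_{IJ}=\omega+\eta$, where $\omega$ is the sum of the means of row $I$ and of column $J$ of $x$. The variables $\omega$ and $\eta$ are centred and orthogonal. They satisfy $|\omega|\le2\delta$, $|\eta|\le3\delta$ and $\E\eta^2\le\delta^2$. The mean of $k^{IJ}$ is
\[
1+\frac{x_{IJ}-n\omega}{(n-1)^2}=1+\frac y{n-1},\qquad y=-\omega+\frac\eta{n-1},
\]
so its $(n-1)$-th power is at most $e^y$. Since $|y|\le1/2$, we have $e^y\le1+y+\frac56y^2$. Since $\frac56(1+\delta)\le1$, it follows that
\begin{align*}
\E[(1+x_{IJ})e^y]&\le1+\E[x_{IJ}y]+\E y^2\\
&=1+\frac{\E\eta^2}{n-1}+\frac{\E\eta^2}{(n-1)^2}\le1+\frac{2\delta^2}{n-1}.
\end{align*}
This completes the induction. $\square$

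\subsection{Proof of Lemma~\ref{lem_exp}}\label{App_exp}

Let $Y(v)=\int\psi(v,w)(\nu_2-g_2)(dw)$, so that $nU=\sum_i\big(Y(v_i)-\int Yg_1\big)$.

\textbf{Step 1 [pointwise bound]} We consider the scales $r_k=2^kr\le2$, $k\ge0$. Let $\Omega_1$ be the event that $\int\ell^2d\nu_2\le K_0$ and that, for each $k$, every cube of the grid of side $r_k$ has $\nu_2$-mass at most $K_0r_k^{5/2}$. Here $K_0$ is a large constant.

By \textbf{G} and Chernoff's bound, the first condition fails with probability at most $e^{-n}$. A cube of side $r_k$ has $g_2$-mass $p\le C_0r_k^3$. Let $m=K_0nr_k^{5/2}\ge Nh^{5/6}$. For $K_0$ large, $enp/m\le1/e$, so the cube contains at least $m$ points with probability at most
\[
(enp/m)^m\le e^2np\,e^{-m}.
\]
We sum over the cubes and the $O(\log(1/h))$ scales. With~\eqref{scales}, we get $\P(\Omega_1^c)\le e^{-cNh^{5/6}}$. On $\Omega_1$,
\[
\sup_v\int_{|u|\le1}\frac{\nu_2(dw)}{(|u|+r)^2}\le C\sum_kr_k^{-2}r_k^{5/2}\le C.
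\]
By~\eqref{K2} and \textbf{G}, we conclude that $|Y|\le C_1\ell^2$ on $\Omega_1$, for a constant $C_1$.

Let $\tilde g=e^{\varepsilon\ell^2/2}g_1$ and $Z=\|Y\|_{L^2(\tilde g)}$. We use $e^y\le1+y+y^2e^{|y|}$. For $|\lambda|\le\varepsilon/(2C_1)$, we obtain on $\Omega_1$
\begin{equation}\label{condexp}
\E\big[e^{\lambda nU}\,\big|\,w_1,\dots,w_n\big]\le e^{\lambda^2nZ^2}.
\end{equation}

\textbf{Step 2 [concentration of $Z$]} Let $\xi_1,\dots,\xi_n$ be i.i.d.\ centred variables in a separable Hilbert space. Suppose that $\|\xi_i\|\le b$ and that $\E\<\xi_i,\zeta\>^2\le\varsigma^2$ for all unit vectors $\zeta$. Talagrand's inequality, in the form of Bousquet~\cite{Bou}, together with $\E\|\sum\xi_i\|\le b\sqrt n$, gives
\begin{equation}\label{Tal}
\P\Big(\Big\|\frac1n\sum_i\xi_i\Big\|\ge\frac{2b}{\sqrt n}+x\Big)\le\exp\Big(-cn\min\Big(\frac{x^2}{\varsigma^2},\frac xb\Big)\Big),\qquad x>0.
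\end{equation}
We apply it in $L^2(\tilde g)$, with $\xi_i=\psi(\cdot,w_i)-\E\psi(\cdot,w_i)$. The function $\ell^4\tilde g$ is bounded and integrable. So~\eqref{K2} gives $\|\psi(\cdot,w)\|^2\le C(r^{-1}+R^4)$, and we may take $b=Cr^{-1/2}$. For a unit vector $\zeta$, it also gives
\[
|\<\psi(\cdot,w),\zeta\>|\le C\int_{|u|\le1}\frac{(\ell^2|\zeta|\tilde g)(v)}{|u|^2}\,dv+C\ell(w)^2.
\]
The first term is bounded in $L^2(dw)$ by Young's inequality, because $|u|^{-2}$ is locally integrable. Since $g_2$ satisfies \textbf{G}, we may take $\varsigma=C$.

Let $\Omega_2=\{Z\le2b/\sqrt n+r^{1/2}\}$. By~\eqref{Tal}, $\P(\Omega_2^c)\le e^{-cnr}$, and
\[
\P(Z\ge2b/\sqrt n+x)\le e^{-cnx^2}\qquad\text{for }0<x\le r^{1/2}.
\]
Since $nZ^2\le8b^2+2n(Z-2b/\sqrt n)_+^2$, we get $\E[\mathbf 1_{\Omega_2}e^{\lambda^2nZ^2}]\le Ce^{C/r}$ for a small constant $\lambda$. We take $\Omega=\Omega_1\cap\Omega_2$ and use~\eqref{condexp} with both signs of $\lambda$. $\square$

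\subsection{Linear equations and proof of Proposition~\ref{prop_data}}\label{App_pde}

We use Oleinik's theorem, see~\cite[Sections 3.1 and 3.2]{SV}. Let $k\ge3$. Let $\mathsf A_\tau\ge0$ and $\mathsf B_\tau$ be continuous coefficients with $W^{k,\infty}$ norms at most $K$. For $H_0\in W^{k,\infty}$, the equation
\[
\partial_\tau H=\mathsf A_\tau:\nabla^2H+\mathsf B_\tau\cdot\nabla H
\]
has a unique bounded classical solution. It obeys the maximum principle, and $\|H_\tau\|_k\le C_k\|H_0\|_k$ for $K\tau\le1$, where $C_k$ depends only on $k$. No ellipticity is needed. By Duhamel's formula, existence and the $W^{k,\infty}$ bound persist when we add an operator that is bounded on $L^\infty$ and on $W^{k,\infty}$. One only has to replace $C_k$ by $2C_k$ and shorten the time interval according to the norm of this operator.

\smallskip
\textbf{The backward equation.} We have
\begin{equation}\label{Lphi}
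\begin{aligned}
\frac{\cL_{ab}(\phi_a\oplus\phi_b)}{\gamma_{ab}}={}&\M(u):\Big(\frac{\nabla^2\phi_a(v)}{m_a^2}+\frac{\nabla^2\phi_b(w)}{m_b^2}\Big)\\
&+\frac{\V(u)}{m_{ab}}\cdot\Big(\frac{\nabla\phi_a(v)}{m_a}-\frac{\nabla\phi_b(w)}{m_b}\Big).
\end{aligned}
\end{equation}
In~\eqref{dual}, the terms evaluated at $v$ form an operator of the above type. Its coefficients are combinations of $\M*f_b$ and $\V*f_b$, which are bounded in $W^{6,\infty}$. For the other terms, we integrate by parts, with summation over repeated indices:
\begin{align*}
\M_{ij}*(f\partial_{ij}\phi)&=-8\pi f\phi-2\V_j*(\phi\,\partial_jf)+\M_{ij}*(\phi\,\partial_{ij}f),\\
\V_i*(f\partial_i\phi)&=-8\pi f\phi-\V_i*(\phi\,\partial_if).
\end{align*}
By \textbf{R}, these operators are bounded on $L^\infty$ and on $W^{6,\infty}$. Reversing time and iterating over short intervals, we solve~\eqref{dual} with $\|\varphi_\tau\|_6\le C\|\varphi\|_6$.

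\smallskip
\textbf{Proof of Proposition~\ref{prop_data}.} We write $f_a=\mathcal M_aH_a$, with $\mathcal M_a=e^{-\beta_a|v-U_a|^2}$. By~\eqref{nondiv}, the system takes the form
\begin{equation}\label{eqH}
\partial_tH_a=\mathsf A_a[f]:\nabla^2H_a+\mathsf B_a[f]\cdot\nabla H_a+\mathsf C_a[f]H_a,
\end{equation}
where the coefficients are linear in $f$, and $\mathsf A_a[f]\ge0$ if $f\ge0$. The derivatives of $\mathcal M_a$ produce factors $v-U_a$. We remove them by the identities
\[
\M(u)(v-U_a)=\M(u)(w-U_a),\qquad\V(u)\cdot(v-U_a)=-\frac2{|u|}+\V(u)\cdot(w-U_a).
\]
Each coefficient is then a combination of the $f_b$ and of convolutions of kernels in $L^1+L^\infty$ with $f_b$ times a polynomial of degree at most two. Hence its $W^{k,\infty}$ norm is at most $C\max_{m\le k}\|\<v\>^6\nabla^mf\|_\infty$.

Consider the set of nonnegative $H\in C([0,T];C_b)$ with $\|H_t\|_9\le2C_9\|H(0)\|_9$ and with the given initial value. We map $H$ to the solution of the linear equation~\eqref{eqH} whose coefficients are computed from $\mathcal MH$. For small $T$, this map preserves the set. The difference of two images solves a linear equation whose source is bounded by a constant times the supremum distance between the two arguments. By the maximum principle, the map is a contraction for this distance when $T$ is small.

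The fixed point solves~\eqref{Landau}, which conserves mass. The maximum principle gives $H_a(t)\ge e^{-Ct}\inf H_a(0)$. Together with the $W^{9,\infty}$ bound, this implies \textbf{R}.

Now let $f$ be a solution as in the second statement. Its coefficients in~\eqref{eqH} are bounded in $W^{9,\infty}$ on $[0,T]$. The linear equation therefore has a solution $H$ on $[0,T]$ that is bounded in $W^{9,\infty}$ and bounded below by a positive constant. The functions $f_a$ and $\mathcal M_aH_a$ are bounded solutions of the same linear equation, obtained by freezing the $f_b$ in~\eqref{nondiv}. They coincide by the maximum principle, and \textbf{R} follows. $\square$

\end{document}
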